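# Dependence and Independence in CCSK, Read off the Syntax Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert, Phillips and Ulidowski define dependence and independence for a reversible process calculus by separate rule systems, and prove them complementary on connected labels and transitions. We give a simpler proof: connectivity, dependence and independence are the conditions $\delta\geq1$, $\delta=1$ and $\delta=2$ on a single number, obtained by comparing at most four pairs of words. The formula also yields short, self-contained proofs of their theorems on the axioms of reversibility and on the ordering of keys. Their last theorem, that key-preserving and dependence-preserving bisimilarity agree on standard processes, is false as stated. We prove its valid direction, refute the other, and prove an amended version.

**Keywords:** Concurrency, Reversibility, Proof labels, Independence, Causality, Bisimulation

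## 1 Introduction

CCSK [14] makes CCS reversible by leaving executed prefixes in place and marking them with keys. Its variant CCSK$^P$ [1] also records in each label where the action took place. Aubert, Phillips and Ulidowski [3] use these labels to define connectivity, dependence and independence. Their central result, which we take as the main theorem, is that the last two relations partition the first.

Our proof uses the fact that a computation never changes the syntax tree. A label names one or two branches of that tree, and the three relations depend only on the keys and on where these branches separate. One calculation establishes this (Lemma 4.3), and complementarity follows at full strength, for labels and for transitions (Theorem 4.4).

The same observation shortens the other principal results of [3], with one exception. The claimed coincidence of two bisimilarities cannot be proved, because it fails for a pair of processes that stop after three steps (Theorem 7.2).

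After discussing earlier work and fixing the calculus, we treat complementarity in Section 4, the axioms and the causal order in Sections 5 and 6, and bisimulations in Section 7. The proofs are in the appendices and invoke no outside result. The main theorem needs only Sections 3 and 4 and Appendix A.

## 2 Background and Related Work

The proof of complementarity in [3] transforms independence derivations and dependence derivations into connectivity derivations. It shows that the latter are unique, and then runs an induction over them. Passing to transitions takes a further induction on processes, which projects paths onto components. Cecilia's Beluga formalisation [8] dispenses with uniqueness of derivations but otherwise follows that plan, and is integrated into the expanded version [2]. Here one table of values replaces these inductions. Unlike them, it also gives an explicit description of the relations, which removes the rule-by-rule analyses from the later theorems.

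Several underlying ideas are classical. Reading proof labels as paths in a term is due to Boudol and Castellani [6, 7]. Identifying an event with its causal past goes back to Nielsen, Plotkin and Winskel [13]. The order on keys comes from Lanese and Phillips [11], and the invariants in Lemma C.1 are in the spirit of their analysis of reachable processes. The axioms, and the technique of carrying independence around a square, are from Lanese, Phillips and Ulidowski [12].

Our counterexample was suggested by the resemblance between dependence-preserving bisimulation and the maximality-preserving and ST bisimulations of Devillers [9] and van Glabbeek [10]. On semantic models, these are known to be weaker than history-preserving bisimulation. The refutation concerns the October 2024 text [3]. The outline of [2] does not list the bisimulation theorem, and we have not been able to check whether [4, 5] retain or amend it.

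## 3 CCSK with Proof Labels

We use the definitions of [3]. Let $\lambda$ range over names and co-names, $\alpha$ over these and $\tau$, and $k,m$ over an infinite set of keys. Let $d\in\{L,R\}$, with opposite $\bar d$.

**Definition 3.1 (Processes and proof labels).** With $\upsilon,\upsilon_1,\upsilon_2$ words over $\{+_L,+_R,\mid_L,\mid_R\}$, let

$$X,Y::=\mathbf 0\ \ \big\Vert\ \ \alpha.X\ \ \big\Vert\ \ \alpha[k].X\ \ \big\Vert\ \ X\backslash\lambda\ \ \big\Vert\ \ X+Y\ \ \big\Vert\ \ X\mid Y,$$

$$\theta,\varphi::=\upsilon\,\alpha[k]\ \ \big\Vert\ \ \upsilon\,\langle \mid_L\upsilon_1\lambda[k],\ \mid_R\upsilon_2\bar\lambda[k]\rangle .$$

Both forms of label have key $k$. Their actions $\ell(\theta)$ are $\alpha$ and $\tau$ respectively. We abbreviate $\langle\mid_L\varphi_L,\mid_R\varphi_R\rangle$ to $\langle\varphi_L,\varphi_R\rangle$. A process is *standard* if it contains no key.

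**Definition 3.2 (Transitions).** Forward transitions are generated by the following rules and the mirror images of (sum) and (par).

- (act) $\alpha.X\xrightarrow{\alpha[k]}\alpha[k].X$ if $X$ is standard.
- (pre) $\alpha[m].X\xrightarrow{\theta}\alpha[m].X'$ if $X\xrightarrow\theta X'$ and $\mathsf{key}(\theta)\ne m$.
- (res) $X\backslash\lambda\xrightarrow{\theta}X'\backslash\lambda$ if $X\xrightarrow\theta X'$ and $\ell(\theta)\notin\{\lambda,\bar\lambda\}$.
- (sum) $X+Y\xrightarrow{+_L\theta}X'+Y$ if $X\xrightarrow\theta X'$ and $Y$ is standard.
- (par) $X\mid Y\xrightarrow{\mid_L\theta}X'\mid Y$ if $X\xrightarrow\theta X'$ and $\mathsf{key}(\theta)\notin\mathsf{keys}(Y)$.
- (syn) $X\mid Y\xrightarrow{\langle\upsilon_1\lambda[k],\upsilon_2\bar\lambda[k]\rangle}X'\mid Y'$ if $X\xrightarrow{\upsilon_1\lambda[k]}X'$ and $Y\xrightarrow{\upsilon_2\bar\lambda[k]}Y'$.

Backward transitions are the inverses of forward ones, with the same label. We write $\underline t$ for the inverse of $t$.

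Paths may mix the two directions. A process is *reachable* if some path leads to it from a standard process. Processes are assumed reachable unless stated otherwise. The *origin* of a process is obtained by erasing its keys.

Two transitions are *connected* if a path leads from the source of one to the target of the other. Since the rules change only keys, and every process is joined to its origin, this holds exactly when they have the same origin.

## 4 Complementarity by Comparing Branches

**Definition 4.1 (Relations on proof labels [3]).** Connectivity $\curlyvee$, dependence $\otimes$ and independence $\iota$ are defined recursively by the following table, where $s$ is a single symbol. Its rows are mutually exclusive and carry the rule names of [3]. A pair matching no row is in none of the relations.

| Rule | $\theta,\ \theta'$ | $\theta\curlyvee\theta'$ | $\theta\otimes\theta'$ | $\theta\mathrel\iota\theta'$ |
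|---|---|---|---|---|
| A¹, A² | either is some $\alpha[k]$ | always | always | never |
| C¹, P¹ | $s\varphi,\ s\varphi'$ | $\varphi\curlyvee\varphi'$ | $\varphi\otimes\varphi'$ | $\varphi\mathrel\iota\varphi'$ |
| C² | $+_d\varphi,\ +_{\bar d}\varphi'$ | always | always | never |
| P² | $\mid_d\varphi,\ \mid_{\bar d}\varphi'$ | always | keys equal | keys differ |
| S¹ | $\mid_d\varphi,\ \langle\varphi'_L,\varphi'_R\rangle$ | $\varphi\curlyvee\varphi'_d$ | $\varphi\otimes\varphi'_d$ | $\varphi\mathrel\iota\varphi'_d$ |
| S² | $\langle\varphi_L,\varphi_R\rangle,\ \mid_d\varphi'$ | $\varphi_d\curlyvee\varphi'$ | $\varphi_d\otimes\varphi'$ | $\varphi_d\mathrel\iota\varphi'$ |
| S³ | $\langle\varphi_L,\varphi_R\rangle,\ \langle\varphi'_L,\varphi'_R\rangle$ | $\varphi_d\curlyvee\varphi'_d$ for both $d$ | $\varphi_d\otimes\varphi'_d$ and $\varphi_{\bar d}\curlyvee\varphi'_{\bar d}$ for some $d$ | $\varphi_d\mathrel\iota\varphi'_d$ for both $d$ |

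Two transitions are dependent (resp. independent) if they are connected and their labels are dependent (resp. independent).

**Definition 4.2 (Branches and degree).** The label $\upsilon\alpha[k]$ has one *branch*, the word $\upsilon$. The label $\upsilon\langle\upsilon_1\lambda[k],\upsilon_2\bar\lambda[k]\rangle$ has two, $\upsilon{\mid_L}\upsilon_1$ and $\upsilon{\mid_R}\upsilon_2$.

Given $\theta,\theta'$, put $\kappa=1$ if their keys are equal and $\kappa=2$ otherwise. Score a branch of $\theta$ against a branch of $\theta'$ as follows:

- $0$ if their first difference opposes a sum symbol to a parallel symbol;
- $\kappa$ if their first difference opposes $\mid_L$ to $\mid_R$;
- $1$ otherwise, that is, if it opposes $+_L$ to $+_R$, or if one word is an initial segment of the other.

The *degree* $\delta(\theta,\theta')$ is the least of these scores.

**Lemma 4.3 (Closed form).** *For all proof labels $\theta,\theta'$, with $\delta=\delta(\theta,\theta')$,*

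$$\theta\curlyvee\theta'\iff\delta\ge1,\qquad \theta\otimes\theta'\iff\delta=1,\qquad \theta\mathrel\iota\theta'\iff\delta=2 .$$

In particular, the three relations are symmetric and independent labels have different keys.

**Theorem 4.4 (Complementarity [3, Section 4]).**

1. *If $\theta\mathrel\iota\theta'$ or $\theta\otimes\theta'$, then $\theta\curlyvee\theta'$.*
2. *If $\theta\curlyvee\theta'$, then exactly one of $\theta\mathrel\iota\theta'$ and $\theta\otimes\theta'$ holds.*
3. *Connected transitions have connected labels. Hence they are either dependent or independent, and not both.*

Both results are proved in Appendix A.

## 5 The Axioms and Uniqueness of Independence

In this section, $\iota$ is any irreflexive symmetric relation on the transitions of a labelled transition system whose backward transitions are the inverses of its forward ones. A *square* consists of transitions $t:X\to Y$, $u:X\to Z$, $u':Y\to S$ and $t':Z\to S$, where $t'$ has the label and direction of $t$, and $u'$ those of $u$.

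**Definition 5.1 (Events and causality [12]).** Let $\sim$ be the least equivalence with $t\sim t'$ and $\underline t\sim\underline{t'}$ for every square in which $t\mathrel\iota u$. Its classes $[t]$ are the *events*.

A path is *rooted* if its source has no backward transition. Let $\sharp(r,e)$ be the number of transitions of the path $r$ that lie in $e$, minus the number whose inverses do. For forward events, $e\le e'$ means that $\sharp(r,e')>0$ implies $\sharp(r,e)>0$ for every rooted $r$.

The text of [3] has $\underline t\sim t'$ in the first clause. We read this as a misprint, since it goes on to distinguish forward from reverse events.

**Definition 5.2 (Axioms [12]).**

- **SP:** Coinitial independent transitions extend to a square.
- **BTI:** Distinct coinitial backward transitions are independent.
- **WF:** No infinite path consists of backward transitions.
- **PCI:** In a square, $t\mathrel\iota u$ implies $u'\mathrel\iota\underline t$.
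- **IRE:** $t\sim t'\mathrel\iota u$ implies $t\mathrel\iota u$.
- **RPI:** $t\mathrel\iota u$ implies $\underline t\mathrel\iota u$.

**Proposition 5.3 (Uniqueness [3, Section 5]).** *On a given system, any two relations satisfying SP, BTI and PCI agree on coinitial transitions.*

Events, causality, conflict and core independence are all defined in [3] from independence of coinitial transitions, so they are unique too. The proof in Appendix B needs neither WF nor non-degeneracy of squares.

## 6 Properties of CCSK$^P$ and CCSK

### 6.1 Processes as Marked Trees

Fix an origin, and let $p,q$ range over its prefix occurrences. Write $q\lhd p$ if $q$ is a proper ancestor of $p$. Write $p\parallel q$ if they lie in opposite operands of a parallel composition. We identify a process having this origin with the set of pairs $(p,k)$ such that $p$ carries the key $k$.

A *move* is a set $x=A\times\{k\}$ of one of two kinds:

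- $A=\{p\}$, and no restriction above $p$ forbids its action;
- $A=\{p,q\}$, where $p\parallel q$ have complementary visible actions, neither of which is forbidden by a restriction between that prefix and the nearest common ancestor of $p$ and $q$.

The positions, actions and key of a move $x$ spell out a proof label $\theta_x$.

**Lemma 6.1 (Firing).** *For any process $X$, reachable or not, the forward transitions from $X$ are exactly the $X\xrightarrow{\theta_x}X\cup x$, where $x$ is a move such that, for every $(p,k)\in x$:*

- **(F1)** *every $q\lhd p$ carries a key in $X$;*
- **(F2)** *every $(q,m)\in X$ has $m\neq k$, and satisfies $q\lhd p$ or $q\parallel p$.*

A transition in either direction thus leads from $X$ to the symmetric difference $X\triangle x$, where $x$ is its move. Its endpoints determine its proof label. Hence the transitions of CCSK, whose labels retain only the action and the key, are in bijection with those of CCSK$^P$. They inherit $\iota$, $\otimes$ and Theorem 4.4.

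The branches leading to $p$ and $q$ first differ by $\mid_L$ against $\mid_R$ exactly when $p\parallel q$. So for connected transitions $t,u$ with moves $A\times\{k\}$ and $B\times\{m\}$, Lemma 4.3 reads

$$t\mathrel\iota u\iff k\ne m\ \text{ and }\ p\parallel q\ \text{ for all }p\in A,\ q\in B. \tag{I}$$

**Theorem 6.2 (Axioms [3, Section 6.1]).** *CCSK$^P$ and CCSK satisfy all six axioms of Definition 5.2.*

### 6.2 Keys and Causality

Let $\mathrm{ord}(X)$ consist of the pairs $(m,k)$ such that $(q,m),(p,k)\in X$ for some $q\lhd p$. Let $\le_X$ be its reflexive transitive closure on $\mathsf{keys}(X)$ [11]. Let $\mathsf{ev}(X)$ be the set of forward events $e$ with $\sharp(r,e)>0$ for some rooted path $r$ to $X$.

**Theorem 6.3 (Orderings [3, Section 6.2]).** *The map $\mathsf{key}$ is an isomorphism of partial orders from $(\mathsf{ev}(X),\le)$ to $(\mathsf{keys}(X),\le_X)$.*

The proofs for this section are in Appendix C.

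## 7 KP and DP Bisimulations

All transitions of an event have the same proof label, so $\otimes$ applies to events. For a forward transition $t$ from $X$, put
$$D(t)=\{e\in\mathsf{ev}(X): e\otimes[t]\}.$$

**Definition 7.1 (KP and DP bisimulations [3]).** A *matching* between standard processes $P,Q$ is a set $\mathcal R$ of triples $(X,Y,f)$ that contains $(P,Q,\emptyset)$ and in which every triple satisfies two conditions:

- $f:\mathsf{ev}(X)\to\mathsf{ev}(Y)$ is a bijection preserving actions;
- every forward $t:X\to X'$ has a forward *answer* $t':Y\to Y'$, and every such $t'$ has an answer $t$, with $(X',Y',f\cup\{[t]\mapsto[t']\})\in\mathcal R$.

A matching is a *key-preserving (KP) bisimulation* if every $f$ preserves and reflects the order on keys. It is a *dependence-preserving (DP) bisimulation* if the answers can be chosen so that
$$e\otimes[t]\iff f(e)\otimes[t'].$$
This is required for all $e\in\max\mathsf{ev}(X)$ when answering $t$, and for all $e$ with $f(e)\in\max\mathsf{ev}(Y)$ when answering $t'$. We write $P\sim_{KP}Q$ and $P\sim_{DP}Q$ when such bisimulations exist.

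It is asserted in [3, Section 7.2] that these two relations coincide on standard processes.

**Theorem 7.2 (DP is strictly coarser than KP).** *For standard processes, $P\sim_{KP}Q$ implies $P\sim_{DP}Q$. The converse fails for*
$$P=a.\tau\mid\tau,\qquad Q=\big(a.(\tau\mid c)\mid(c\mid\bar c)\big)\backslash c .$$

The argument in [3] compares a new event only with the maximal past events. However, an immediate cause of the new event need not be maximal, as it may already have caused something else. The remedy is to select the dependent events first and take the maximal ones afterwards.

**Theorem 7.3 (Amended coincidence).** *For standard processes, $P\sim_{KP}Q$ if and only if there is a matching between $P$ and $Q$ whose answers can be chosen so that $f(\max D(t))=\max D(t')$.*

Both theorems are proved in Appendix D.

## 8 Conclusion

The three rule systems of [3] compute one three-valued quantity, and complementarity says that a non-zero value is either 1 or 2. Viewing processes as markings of a fixed tree then gives the axioms and the causal order directly. It also shows which past events a dependence-based bisimulation must inspect in order to preserve histories.

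## A Section 4: Proof of Complementarity

**Proof of Lemma 4.3.** Passing to sublabels does not change the keys, so $\kappa$ is fixed. No score exceeds $\kappa$. Pairs of branches on opposite sides of a parallel composition score $\kappa$, so they can be dropped from the minimum whenever another pair remains. The degree in each row of Definition 4.1 is therefore:

| A¹, A² | C¹, P¹ | C² | P² | S¹ | S² | S³ |
|---|---|---|---|---|---|---|
| $1$ | $\delta(\varphi,\varphi')$ | $1$ | $\kappa$ | $\delta(\varphi,\varphi'_d)$ | $\delta(\varphi_d,\varphi')$ | $\min_d\delta(\varphi_d,\varphi'_d)$ |

If no row applies, the branches of one label start with a sum symbol and those of the other with a parallel symbol, so $\delta=0$.

Thus the conditions $\delta\ge1$, $\delta=1$ and $\delta=2$ obey the recursion defining $\curlyvee$, $\otimes$ and $\iota$. For S³, note that the minimum of two numbers in $\{0,1,2\}$ is at least 1 iff both are, equals 1 iff one is 1 and the other at least 1, and equals 2 iff both do. The recursion is on smaller labels, so it has only one solution. ∎

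**Proof of Theorem 4.4.** Items 1 and 2 follow from Lemma 4.3, since $\delta\in\{0,1,2\}$.

For item 3, the derivation of a transition descends the syntax tree and records one symbol at each sum or parallel node it crosses. The branches of its label are therefore routes from the root of the origin's tree. Connected transitions share that tree. Two routes in one tree can first differ only by taking opposite operands of the same node, so no score is 0. ∎

## B Section 5: Proof of Uniqueness

**Proof of Proposition 5.3.** The corners of a square carry the coinitial pairs
$$(t,u),\quad(u',\underline t),\quad(\underline{t'},\underline{u'}),\quad(\underline u,t').$$
Seen from any corner, the figure is again a square. So PCI passes independence from each pair to the next, cyclically. One of the four pairs consists of two backward transitions.

Let $t\mathrel{\iota_1}u$ be coinitial, and complete them to a square by SP. Its backward pair is $\iota_1$-independent, hence distinct by irreflexivity, hence $\iota_2$-independent by BTI. Going round the square gives $t\mathrel{\iota_2}u$. The converse is symmetric. ∎

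## C Section 6: Proofs

### C.1 Firing and the Axioms

**Proof of Lemma 6.1.** The premises of (syn) have visible actions, so a derivation uses that rule at most once. A derivation therefore descends to one prefix, or to two parallel complementary prefixes, and gives them a key $k$. The conditions of (res) say precisely that this is a move. Along the route to such a prefix $p$, the remaining rules require that:

- each ancestor prefix of $p$ has a key other than $k$, by (pre);
- $p$ and its descendants have no key, by (act);
- the other operand of each sum has no key, by (sum);
- the other operand of each parallel composition does not contain $k$, by (par).

At a (syn) node, the last requirement follows from those on the other route. Every prefix of the tree stands in exactly one of these four positions relative to $p$, so together the requirements are (F1) and (F2). ∎

**Proof of Theorem 6.2.** The argument is the same for both calculi. Let $x,y$ be the moves of $t,u$.

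*SP.* Let $t\mathrel\iota u$ have source $X$. By (I), every pair in $y$ passes the test (F2) for $x$ and is irrelevant to (F1). Adding or deleting $y$ therefore does not affect the conditions for $x$. So $x$ can be performed from $X\triangle y$ in the same direction as from $X$. The same holds with $x,y$ exchanged, and both transitions end in $X\triangle x\triangle y$.

*BTI.* Let $t\ne u$ be backward from $X$. By (F2), each of $x,y$ consists of all pairs of $X$ with its key. As $x\ne y$, the keys differ, so $y\subseteq X\setminus x$ and $x\subseteq X\setminus y$. Take prefixes $p$ of $x$ and $q$ of $y$. If they were not parallel, (F2) would give both $q\lhd p$ and $p\lhd q$. Hence $t\mathrel\iota u$ by (I).

*WF.* Each backward transition removes one of finitely many keys.

*PCI, IRE, RPI.* In a square with $t\mathrel\iota u$, let $x',y'$ be the moves of $t',u'$. Then $x\triangle y'=y\triangle x'$. Separating the two distinct keys gives $x=x'$ and $y=y'$. So opposite sides of such a square, equivalent transitions, and mutually inverse transitions all have the same origin and move. By (I), independence depends on nothing else. ∎

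### C.2 Events and Their Order

Let $X_k$ be the set of pairs of $X$ with key $k$. Let $X{\downarrow}k$ be the process obtained from $X$ by keeping only the keys $m\le_Xk$. A chain in $\mathrm{ord}(X)$ that ends at a kept key uses only kept keys. Hence $k$ is the greatest key of $X{\downarrow}k$, and
$$(X{\downarrow}k){\downarrow}m=X{\downarrow}m\qquad\text{for } m\le_Xk. \tag{1}$$

**Lemma C.1 (Undoing).**

1. *If $X\to Y$ is forward with key $k$, then $k$ is new and maximal in $Y$, and $Y{\downarrow}m=X{\downarrow}m$ for all $m\in\mathsf{keys}(X)$.*
2. *For reachable $X$, the relation $\le_X$ is a partial order, and every maximal key can be undone.*

*Proof.* (1) By (F2), $k$ is fresh and no keyed prefix of $Y$ is a proper descendant of a prefix of the move. So $\mathrm{ord}(Y)$ adds to $\mathrm{ord}(X)$ only pairs $(m,k)$ with $m\neq k$.

(2) Standard processes have the following properties:

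- (a) each non-empty $X_k$ is a move;
- (b) ancestor prefixes of keyed prefixes are keyed;
- (c) distinct keyed prefixes are $\lhd$-comparable or parallel;
- (d) $\mathrm{ord}(X)$ is acyclic.

Forward transitions preserve them by (F1), (F2) and the proof of item 1. A backward transition deletes a whole $X_k$, whose prefixes have no keyed proper descendant, so it preserves them too.

By (d), $\le_X$ is a partial order. If $k$ is maximal, no prefix of $X_k$ has a keyed proper descendant. Then (b) and (c) give (F1) and (F2) for the move $X_k$ at $X\setminus X_k$. ∎

A key that is maximal among those outside $X{\downarrow}k$ is maximal in $X$. Undoing such keys one by one leads from $X$ to $X{\downarrow}k$, which is therefore reachable.

For a forward transition $t$ with key $k$ and target $X$, define its *history* as $h(t)=X{\downarrow}k$.

**Lemma C.2 (Events are histories).** *For forward transitions, $t\sim t'$ iff $h(t)=h(t')$.*

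*Proof.* ($\Rightarrow$) Take opposite sides of an independent square, oriented forwards. Their targets are joined by a transition with a different key, so their histories agree by Lemma C.1(1).

($\Leftarrow$) Let $t$ have key $k$ and target $X$, and follow the backward path from $X$ to $X{\downarrow}k$ described above. Its first step $u$ differs from $\underline t$. By BTI and SP, $t$ is equivalent to a forward transition with key $k$ ending at the target of $u$. Repeating this, $t$ is equivalent to a forward transition with key $k$ and target $h(t)$. That transition depends only on $h(t)$, since $k$ is the greatest key of $h(t)$ and the move is $h(t)_k$. ∎

**Proof of Theorem 6.3.** Put $H(X)=\{X{\downarrow}k:k\in\mathsf{keys}(X)\}$. By Lemma C.1(2), a rooted path starts at a standard process, where $H$ is empty. By Lemma C.1(1), a forward transition $t$ adds exactly the new element $h(t)$ to $H$, and $\underline t$ removes it. By Lemma C.2, for every rooted path $r$ to $X$ and every forward event $e$,
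$$\sharp(r,e)=\begin{cases}1&\text{if }h(e)\in H(X),\\0&\text{otherwise.}\end{cases}$$
Hence $\mathsf{ev}(X)$ has exactly one event $e_k$ for each key $k$ of $X$, namely the one with history $X{\downarrow}k$, and no others.

Suppose $e_m\le e_k$. The reachable process $X{\downarrow}k$ has the event $e_k$ by (1). It therefore has $e_m$, and so contains the key $m$. Thus $m\le_Xk$.

Conversely, suppose $m\le_Xk$, and let $r$ be a rooted path to some $Y$ with $\sharp(r,e_k)>0$. Then $Y{\downarrow}k=X{\downarrow}k$. By (1), $Y{\downarrow}m=X{\downarrow}m$, so $\sharp(r,e_m)=1$. ∎

## D Section 7: Proofs

By Theorem 6.3, the KP condition says that each $f$ is an isomorphism of causal orders.

**Lemma D.1 (Causes of a new event).** *Let $t:X\to X'$ be forward and $e\in\mathsf{ev}(X)$. Then $e<[t]$ iff $e\le e'$ for some $e'\in D(t)$.*

*Proof.* Let $k$ be the key of $t$. The event of $X$ with key $m$ has move $X_m$. By (I), (F2) and Theorem 4.4, it lies in $D(t)$ iff one of its prefixes is an ancestor of a prefix of $t$, that is, iff $(m,k)\in\mathrm{ord}(X')$. Now apply Theorem 6.3 and consider the last link of a chain from $\mathsf{key}(e)$ to $k$. ∎

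**Proof of Theorem 7.2.** *The implication.* In a KP bisimulation, $e$ is maximal iff $f(e)$ is. For such $e$ and answering transitions $t,t'$, Lemma D.1 gives
$$e\otimes[t]\iff e<[t]\iff f(e)<[t']\iff f(e)\otimes[t'].$$
So every KP bisimulation is a DP bisimulation.

*The runs of $P$ and $Q$.* Up to keys, $P$ has three moves: $a$, the prefix $\tau$ guarded by $a$ (call it $\tau_1$), and the unguarded $\tau$ (call it $\tau_0$). The process $Q$ has four:

- $a$;
- its prefix $\tau$, called $\tau_1$;
- the synchronisation of $\bar c$ with the unguarded $c$, called $\tau_0$;
- the synchronisation of $\bar c$ with the guarded $c$, called $\tau_2$.

The moves $\tau_1,\tau_2$ must wait for $a$. The moves $\tau_0,\tau_2$ exclude each other, as they share $\bar c$. By (I), the only dependent pairs of distinct moves within a run are $\{a,\tau_1\}$ and $\{a,\tau_2\}$. The following table lists all maximal forward runs of both processes.

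| Row | Run of $P$ | Run of $Q$ |
|---|---|---|
| 1 | $\tau_0\ a\ \tau_1$ | $\tau_0\ a\ \tau_1$ |
| 2 | $a\ \tau_0\ \tau_1$ | $a\ \tau_0\ \tau_1$ |
| 3 | $a\ \tau_1\ \tau_0$ | $a\ \tau_1\ \tau_0$ |
| 4 | $a\ \tau_1\ \tau_0$ | $a\ \tau_1\ \tau_2$ |
| 5 | $a\ \tau_1\ \tau_0$ | $a\ \tau_2\ \tau_1$ |

*They are not KP bisimilar.* After $a\,\tau_1\,\tau_2$ in $Q$, one key is below both others. Every three-step run of $P$ contains $\tau_0$, whose key is incomparable with both others. The two orders are not isomorphic.

*They are DP bisimilar.* Form $\mathcal R$ by running initial segments of equal length from any one row, with any distinct keys, the same on both sides. Let $f$ send the $i$-th event to the $i$-th event. It preserves actions.

Every transition has an answer within the table. Where the two segments are identical, each side copies the other, except that $\tau_2$ is answered by $\tau_1$ after $a$, and by $\tau_0$ after $a\,\tau_1$. The only other non-terminal position is $(a\,\tau_1,\ a\,\tau_2)$. There, the sole remaining moves $\tau_0$ and $\tau_1$ answer each other. So $\mathcal R$ is a matching.

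In rows 1–3, all dependencies agree. In rows 4 and 5, on both sides, the first and second events are dependent and the second and third are independent. The only disagreement is between the first and third events. When the third is performed, the first is already a cause of the second on both sides. It is thus maximal on neither side, and the DP condition does not test it. Hence $\mathcal R$ is a DP bisimulation. ∎

**Proof of Theorem 7.3.** Let $f:\mathsf{ev}(X)\to\mathsf{ev}(Y)$ be an order isomorphism, and let $t,t'$ be forward from $X,Y$. The events $[t],[t']$ are new and maximal, by Lemma C.1(1) and Theorem 6.3. So $f\cup\{[t]\mapsto[t']\}$ is an order isomorphism iff $f$ maps the causes of $[t]$ onto those of $[t']$.

By Lemma D.1, these sets are the downward closures of $D(t)$ and $D(t')$. A finite downward closed set is determined by its maximal elements, so the condition is equivalent to $f(\max D(t))=\max D(t')$.

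Every KP bisimulation therefore satisfies the amended condition. Conversely, given a matching that satisfies it, keep only the triples whose $f$ is an order isomorphism. These include $(P,Q,\emptyset)$ and are closed under the chosen answers, so they form a KP bisimulation. ∎
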